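\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sfr}{\mathrm{sf}}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}
\let\vn=\varnothing
\let\eps=\varepsilon
\let\wh=\widehat

\begin{document}
\title{Periodicity of large sum-free sets in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a maximal sum-free set $A\subseteq\FF_5^n$ with more than $5^{n-1}$ elements has size $5^{n-1}+|\Sym(A)|$ or $5^{n-1}+3|\Sym(A)|$, where $\Sym(A)$ is its group of periods. For $n\ge3$ the largest aperiodic maximal sum-free subsets of $\FF_5^n$ have exactly $5^{n-1}+3$ elements. This settles the last open case of Lev's periodicity problem for finite vector spaces.
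\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. A set $A\subseteq G$ is \emph{sum-free} if $(A+A)\cap A=\vn$, and a sum-free set is \emph{maximal} if it has no sum-free proper superset. Put $\Sym(A)=\{g\in G\colon A+g=A\}$ and call $A$ \emph{aperiodic} if this group is trivial. Every maximal sum-free set is the preimage of an aperiodic one in a quotient of $G$. The structure of large sum-free sets is therefore governed by Lev's invariant $t(G)$, the largest size of an aperiodic maximal sum-free subset of $G$ (see~\cite{L05}).

Davydov and Tombak~\cite{DT} proved $t(\FF_2^n)=2^{n-2}+1$ for $n\ge4$. The formula $t(\FF_3^n)=\frac12(3^{n-1}+1)$ for $n\ge3$ was conjectured by Lev~\cite{L05} and proved by Reiher~\cite{R}. For primes $p\ge7$ the value of $t(\FF_p^n)$ follows from work of Rhemtulla and Street and of Reiher and Zotova~\cite{RZ1}; see~\cite[\S6]{R}.

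This leaves $p=5$. A subset of $\FF_5^n$ is \emph{normal} if some linear form maps it into $\{2,3\}$. Normal sets are sum-free, and they can have density $\frac25$. Following upper bounds of Lev~\cite{L23} and Versteegen~\cite{V}, Reiher and Zotova~\cite{RZ2} determined the largest non-normal sum-free sets. These arise from the set
\[
\Lambda=\pm\bigl(\{(1,0),(0,1)\}\times\FF_5\ \cup\ \{(-1,2,0),(-1,2,1),(2,1,1),(2,1,2)\}\bigr)
\]
found by Lev and Versteegen.

\begin{theorem}[\cite{V,RZ2}]\label{t:RZ}
Non-normal sum-free subsets of $\FF_5^2$ have at most five elements. For $n\ge3$ a non-normal sum-free subset of $\FF_5^n$ has at most $28\cdot5^{n-3}$ elements, with equality only for sets isomorphic to $\Lambda\times\FF_5^{n-3}$.
\end{theorem}

Thus $t(\FF_5^3)=28$. The determination of $t(\FF_5^n)$ for $n\ge4$ is left open in~\cite[\S6]{RZ2}. We solve this problem by finding the sizes of all maximal sum-free sets of density greater than $\frac15$.

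\begin{theorem}\label{t:main}
If $A\subseteq\FF_5^n$ is a maximal sum-free set with $|A|>5^{n-1}$, then
\[
|A|=5^{n-1}+|\Sym(A)|\qquad\text{or}\qquad|A|=5^{n-1}+3|\Sym(A)|\,.
\]
\end{theorem}

\begin{cor}\label{c:t}
For every $n\ge3$ we have $t(\FF_5^n)=5^{n-1}+3$.
\end{cor}

The hierarchy $\sfr_0(G)>\sfr_1(G)>\cdots$ introduced in~\cite{RZ1} lists the sizes of the maximal sum-free subsets of $G$. Its first term is known for all $G$ by work of Green and Ruzsa~\cite{GR}, and Theorem~\ref{t:RZ} gives $\sfr_1(\FF_5^n)$. We obtain every term above $5^{n-1}$.

\begin{cor}\label{c:sf}
For $0\le j\le n-3$ we have
\[
\sfr_{2j+1}(\FF_5^n)=5^{n-1}+3\cdot5^{n-3-j}\qquad\text{and}\qquad\sfr_{2j+2}(\FF_5^n)=5^{n-1}+5^{n-3-j}\,.
\]
\end{cor}

As in~\cite{RZ2}, the proof is an induction in which one finds a hyperplane on which $A$ is normal and then applies Kneser's theorem over a two-dimensional quotient. At density $\frac15$ that theorem alone is too weak. The main new idea is to take a hyperplane containing as many points of $A$ as possible. Its intersection with $A$ is automatically normal, and it is spread evenly enough to yield sumset estimates beyond Kneser's bound. The combination of Fourier bias with slicing that we use for these estimates is in the spirit of~\cite{L23,RZ1}. Theorem~\ref{t:RZ} is needed only for $n\le3$.

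\section{Preliminaries}

\subsection{Trios}
Let $G$ be a finite vector space over $\FF_5$. Following~\cite{BDM}, a \emph{trio} consists of three nonempty sets $X,Y,Z\subseteq G$ with $0\notin X+Y+Z$. We use the same word for subsets of three cosets of $G$ when an equation $\pm x\pm y\pm z=0$ is solvable in the cosets but not in the subsets. A subset of a coset \emph{spans} if it lies in no affine hyperplane of that coset. Its \emph{slices} in a given direction are its intersections with five parallel hyperplanes, indexed by $\FF_5$ compatibly with addition. A \emph{weight} is a fixed multiple of the cardinality, and the weights of $X,X_i,Y,\dots$ are written $x,x_i,y,\dots$.

\begin{theorem}[Kneser~\cite{Kn}]\label{t:Kn}
For every trio there is a proper subspace $L<G$ such that $X+L$, $Y+L$, $Z+L$ form a trio and $|X+L|+|Y+L|+|Z+L|\le|G|+|L|$.
\end{theorem}

The following consequences will be used constantly.
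\begin{enumerate}
\item[(K0)] $|X|+|Y|\le|G|$.
\item[(K1)] If $G$ has weight $5$, then $x+y+\lceil z\rceil\le6$. Hence the sum of any nonempty sets $X$, $Y$ has weight at least $\min\{5,x+\lceil y\rceil-1\}$.
\item[(K2)] If $G$ has weight $25$, call the trio \emph{fine} if $\lceil x\rceil+\lceil y\rceil+\lceil z\rceil\le26$ and \emph{coarse} otherwise. For a coarse trio, $L$ is a hyperplane and the numbers of its cosets met by $X$, $Y$, $Z$ add up to six. In particular, $x+y+z\le30$ always holds, $x+y>20$ implies $z\le5$, and $x,y>10$ implies that the trio is fine.
\item[(K3)] If $Y$ spans and $L$ has codimension $d$, then $|Y+L|-|L|\ge\max\{d|L|,\frac d{d+1}|Y|\}$.
\end{enumerate}
If $Y$ spans, then a slice that is largest among the slices of $Y$ in all directions spans as well. We also need the following part of Kemperman's theorem~\cite{Ke}. It results from applying~\cite[Theorem~4.5]{BDM} to a maximal trio containing the given one, which has to be a pure or impure chord.

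\begin{theorem}[Kemperman]\label{t:Ke}
Suppose that all three sets of a trio span and $|X|+|Y|+|Z|>|G|$. Then their images under some linear form either have two elements each, or are intervals $[\alpha_i,\alpha_i+h_i]$ with $\alpha_1+\alpha_2+\alpha_3=0$, $h_i\ge1$, and $h_1+h_2+h_3=4$.
\end{theorem}

In the second case the slices at $\alpha_1,\alpha_2,\alpha_3$ form a trio. So in both cases $|X|+|Y|\le\frac45|G|$.

Now let $G$ have weight $W$. For a nonzero linear form, with associated slices $X_j$, put $\wh X=\sum_jx_j\zeta^j$, where $\zeta=e^{2\pi i/5}$. Parseval's identity and the Fourier expansion of the number of zero sums give
\begin{equation}\label{e:F1}
\sum|\wh X|^2=x(W-x)\qquad\text{and}\qquad xyz\le\sum|\wh X\wh Y\wh Z|
\end{equation}
for every trio, the sums being over all nonzero forms. Hence
\begin{equation}\label{e:F2}
\max|\wh Z|\ge z\,\theta(x,y)\,,\qquad\text{where}\quad\theta(x,y)^2=\frac{xy}{(W-x)(W-y)}\,.
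\end{equation}
Every sum of distinct fifth roots of unity has modulus below $1.62$, and the sum of all five vanishes. Therefore
\begin{equation}\label{e:F3}
|\wh Z|\le1.62(\max z_j-\min z_j)\qquad\text{and}\qquad|\wh Z|\le5\max z_j-z\,.
\end{equation}

\subsection{Excess}
From now on $V=\FF_5^n$ and $A\subseteq V$ is sum-free. The \emph{excess} of a subspace $U$ is $\ex(U)=|A\cap U|-\frac15|U|$, and $U$ is \emph{dense} if $\ex(U)>0$. For $U=V$ we apply both words to $A$ as well. An \emph{extension} of $U$ is a subspace $U'\supseteq U$ of dimension $\dim U+1$. Summing over all extensions, we have
\begin{equation}\label{e:avg}
\ex(V)-\ex(U)=\sum_{U'}\bigl(\ex(U')-\ex(U)\bigr)\,.
\end{equation}
So if $A$ is dense, every dense proper subspace has a dense extension. Likewise, if some subspace has larger excess than $V$, then so does some hyperplane.

\begin{fact}\label{f:cover}
If $A$ is dense and $K<V$ satisfies $|A+K|\le\frac15|V|+|K|$, then $A+K$ is sum-free.
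\end{fact}
\begin{proof}
The set $A$ meets at least two cosets of $K$, and any two of these contain more than $|K|$ points of $A$ together. One of them is more than half full, so $A\cap K=\vn$. Every relation $a+b=c$ among the occupied cosets thus involves two distinct ones, contrary to (K0).
\end{proof}

\begin{fact}\label{f:13}
Among any $13$ points of the projective plane over $\FF_5$ there are four collinear ones.
\end{fact}
\begin{proof}
Otherwise all six lines through any of the points contain exactly three of them. The lines through a further point would then split the $13$ points into triples.
\end{proof}

\subsection{Constructions}
The extension step below adapts the ternary constructions in~\cite{L05,R}.

\begin{proof}[Proof of Corollaries~\ref{c:t} and~\ref{c:sf} assuming Theorem~\ref{t:main}]
By Theorem~\ref{t:RZ} there is no dense aperiodic maximal set in dimension two, and in dimension one such sets have excess $1$. So it suffices to find maximal sum-free sets of excess $1$ and $3$ in every dimension $n\ge3$. They are aperiodic because their sizes are prime to $5$.

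For $n=3$ take $\Lambda$ and $\Delta=\pm(\{1\}\times Y\cup\{2\}\times B)$, where $Y=\{(1,1),(1,2),(2,1)\}$ and $B=\{(i,j)\colon i,j\ge0,\ i+j\le3\}$. One checks that $(Y+Y)\cap B=\vn$, that $B-B=\FF_5^2$, and that $B+Y$ and $B+B$ are the complements of $-B$ and $-Y$. Hence $\Delta$ is maximal sum-free, with $26$ elements. Each of $\Lambda$, $\Delta$ is mapped onto $\FF_5^\times$ by some linear form.

If $X\subseteq\FF_5^n$ is maximal sum-free and $\ell(X)=\FF_5^\times$, then
\[
X\times\{0\}\ \cup\ \ell^{-1}(2)\times\{1,2\}\ \cup\ \ell^{-1}(3)\times\{3,4\}
\]
is sum-free and has the same excess. It is maximal, since every missing point with nonzero last coordinate is a sum of two of its elements. It is again mapped onto $\FF_5^\times$ by $\ell$, so we can iterate.
\end{proof}

\subsection{Overview}
We shall prove the following statement $\Phi(n)$ by induction.
\begin{quote}\itshape
Every dense aperiodic maximal sum-free subset of $\FF_5^n$ either has excess $1$, or has excess $3$, is symmetric, and contains an affine line.
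\end{quote}
Here \emph{symmetric} means $A=-A$. A \emph{triangle} is a solution of $a+b+c=0$ in $A$. If there is none, then $A\cup(-A)$ is sum-free. Dense sets with triangles do exist, and we treat them separately.

\begin{prop}\label{p:tri}
If $A$ is dense and contains a triangle, then $|A+K|\le\frac15|V|+|K|$ holds for some $K<V$.
\end{prop}

\begin{dfn}
A symmetric sum-free set $A$ is \emph{reducible} if there is a nonzero linear form $\ell$ such that $A\cap\ker\ell=\vn$ and $A\cap\ell^{-1}(1)$ lies in a proper subspace of $V$.
\end{dfn}

In the next two propositions we assume $n\ge4$ and $\Phi(m)$ for all $m<n$.

\begin{prop}\label{p:red}
The statement $\Phi(n)$ holds for reducible sets.
\end{prop}

\begin{prop}\label{p:sym}
If $A$ is dense and symmetric, then it is reducible or covered by $26$ cosets of a subspace of codimension $3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming these propositions]
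Passing to $V/\Sym(A)$, it suffices to prove $\Phi(n)$. Let $A$ be dense, aperiodic, and maximal. If it contains a triangle, Proposition~\ref{p:tri} and Fact~\ref{f:cover} give $K=0$ and excess $1$. Otherwise $A$ is symmetric and its excess is odd. For $n\le3$ we are then done by Theorem~\ref{t:RZ}. For $n\ge4$, Fact~\ref{f:cover} rules out the second outcome of Proposition~\ref{p:sym}, and Proposition~\ref{p:red} applies.
\end{proof}

\subsection*{Organisation}
Propositions~\ref{p:tri} and~\ref{p:red} are proved in Sections~\ref{s:tri} and~\ref{s:red}. The proof of Proposition~\ref{p:sym} occupies Sections~\ref{s:hyp} and~\ref{s:sym}.

\section{Triangles}\label{s:tri}

\begin{dfn}
A \emph{seed} is a pair of subspaces $K\le U$ such that $U$ is dense, $\dim U/K=3$, and for suitable coordinates $(z,\ell,k)$ on $U/K$ the image of $A\cap U$ consists of
\begin{itemize}
\item the four lines $(z,\ell)=(1,2),(-1,2),(2,2),(-2,\gamma)$, where $\gamma\in\{2,3\}$,
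\item and two points on each of the lines $(z,\ell)=(0,1),(0,2),(0,3)$.
\end{itemize}
\end{dfn}

Fewer than $|K|$ points of these $26$ cosets are missing from $A$.

\begin{lemma}\label{l:seed}
Every dense sum-free set containing a triangle has a seed.
\end{lemma}
\begin{proof}
Every triangle spans a plane. Among these planes choose $E$ with $|A\cap E|$ maximal. Theorem~\ref{t:RZ} gives $|A\cap E|\le5$, so by~\eqref{e:avg} some extension $U$ of $E$ has at least $21$ points of $A$ outside $E$. Write the points of $U$ as $(t;ij)$ with $t,i,j\in\FF_5$, so that $E$ is given by $t=0$ and the triangle is $\{12,21,22\}$. The sets $R_t=\{ij\colon(t;ij)\in A\}$ are \emph{independent}, meaning that they have no difference in
\[
\Omega=\{12,21,22,33,34,43\}\,.
\]
We may apply the twelve linear symmetries of $\Omega$, and we may translate $R_1$ by a shear. Rescaling $t$ rotates the sequence $(R_1,R_2,R_4,R_3)$, so we may assume $|R_1|\ge6$ and $|R_1|+|R_2|\ge11$.

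Two points of $R_1$ lie on a line with direction $22$, and after a translation they are $22$ and $33$. The remaining points lie in $\pm\{02,20,13,31,14,23\}$. Inspecting these twelve points shows that, up to symmetry and translation, $R_1$ either contains the hexagon $\pm\{01,10,14\}$ or is one of
\begin{gather*}
\Theta_1=\{00,01,02,10,11,20\}\,,\qquad\Theta_2=\{00,01,04,10,14,40\}\,,\\
\Theta_3=\{14,22,23,32,33,41\}\,.
\end{gather*}
The same inspection shows that independent sets have at most seven elements. In the hexagon case $R_2\subseteq E\setminus(R_1+R_1)\subseteq\Omega$, so $|R_2|\le3$, which is too small.

Table~\ref{tab} lists, up to the symmetries of $R_1$, all independent five-element subsets $R_2$ of $E\setminus(R_1+R_1)$. Its last two columns are the complements of $(R_1+R_2)\cup\frac12R_1$ and of $(R_1-R_2)\cup(R_2+R_2)$, which contain $R_3$ and $R_4$. Two points in a common bracket exclude each other, because their difference is in $\Omega$ or, for $R_3$, because their sum is in $R_1$.

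\begin{table}[ht]\footnotesize\centering
\begin{tabular}{c|l|l|l|c}
$R_1$&$R_2$&candidates for $R_3$&candidates for $R_4$&\\\hline
$\Theta_1$&23 24 32 34 42&13 22 [11 14 41]&04 30 44 [12 40]&\\
&24 34 42 43 44&22 [11 23 32]&00 44 [02 40] [04 20]&\\
&24 33 34 42 43&22 [23 32] [11 14 41]&00 04 40 44&\\
&23 24 32 33 43&12 22 31 [11 14 41]&03 04 30 40 44&\\
&23 32 33 34 43&12 21 22 [11 14 41]&03 04 30 40 44&\\
&24 33 34 42 44&13 22 [11 23 32]&00 04 30 40 44&\\
&23 24 32 33 42&04 22 [11 40] [13 41] [14 31]&03 30 44 [04 21] [12 40]&(a)\\
&24 33 34 43 44&02 12 22 42 [11 23 32]&30 40 [00 34] [04 20] [10 44]&(b)\\
&14 23 32 33 41&04 22 40 [12 13] [21 31]&44 [03 31] [04 21] [12 40] [13 30]&(c)\\\hline
$\Theta_2$&22 31 32 33 42&13 14 24 [04 11] [10 44]&02 40 41 [01 30]&\\
&12 22 31 32 42&04 14 24 34 [10 44]&41 [00 21] [01 30] [10 31] [11 40]&(d)\\
&12 21 22 31 32&04 24 [01 34] [10 44] [14 43]&01 41 [00 21] [10 31] [11 40]&(e)\\\hline
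$\Theta_3$&02 12 20 21 22&01 33 [10 22]&none&\\
&12 20 21 22 30&01 20 24 33 [10 22]&04 22 [14 31] [23 30]&\\
&03 12 21 22 30&01 24 33 42 [10 22]&22 [04 32] [13 41] [14 31] [23 40]&(f)
\end{tabular}
\medskip\caption{Possible extensions of a plane containing a triangle}\label{tab}
\end{table}

The inequality $|R_2|\ge6$ is possible only for $\Theta_1$. Then $R_2$ contains a set from one of the first two lines, and there are at most $6+7+7$ points. So $|R_2|=5$, we are in one of the cases (a)--(f), and $R_3$, $R_4$ contain all unbracketed candidates and one from each bracket. In these six cases the planes
\[
i=0\,,\quad i+j=2t\,,\quad i+j=0\,,\quad j=t\,,\quad i=0\,,\quad i+j=4t\,,
\]
respectively, contain five points of $A$ including a triangle. Hence $|A\cap E|=5$.

The set $A\cap E$ avoids $R_1-R_1$ and $R_1+R_4$, and it has only three points in $\Omega$. This excludes $\Theta_1$, because $\Theta_1-\Theta_1=E\setminus\Omega$. For $\Theta_2$ it forces $23,32\in A\cap E$. Using $01\in R_1$ we get successively $31\notin R_4$, $10\in R_4$, and $14\notin R_3$. So we are in case~(e). Now $04\in R_3$ and sum-freeness determine
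\begin{gather*}
R_3=\{04,24,34,43,44\}\,,\qquad R_4=\{01,10,11,21,41\}\,,\\
A\cap E=\{23,32,33,34,43\}\,.
\end{gather*}
This is a seed with $K=0$, $z=2i+j+4t$, and $\ell=2t-j$. In case~(f), $R_3$ is the line $i+j=1$ since $22+01\in R_1$. Then $R_4$ is the line $i+j=4$ and $A\cap E=\{02,20,33,34,43\}$. This is a seed with $K=0$, $z=i-j$, and $\ell=i+j+2t$.
\end{proof}

\begin{lemma}\label{l:ext}
Let $K\le U$ be a seed with $|K|$ maximal and let $U'$ be a dense extension of $U$. Then $A\cap(U'\setminus U)$ is covered by $100$ cosets of $K$.
\end{lemma}
\begin{proof}
Give $K$ weight $1$. Extend $z$, $\ell$ to $U'$ and let $t$ be a form with kernel $U$. We may rescale $t$ and add multiples of $t$ to $z$ and $\ell$. A \emph{box} is a nonempty part of $A\cap U'$ on which $(t,z,\ell)$ takes a prescribed value, and this value of $\ell$ is its \emph{level}. Boxes have weight at most $5$. Prescribing only $(t,z)$, only $t$, or only $z$ defines \emph{piles}, \emph{rows}, and \emph{columns}. The total weight exceeds $125$. By (K1),
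\begin{enumerate}
\item[(i)] two boxes in the same pile weigh at most $4$ together;
\item[(ii)] two boxes differing by $(0,\pm1,2)$ or $(0,2,2)$ weigh at most $1$ together.
\end{enumerate}
Two piles with three boxes each in the same row contain a pair as in~(ii), so they weigh at most $9$ together. A row whose piles have at most three boxes therefore weighs at most $26$.

\step{No pile has four or more boxes.} Suppose $(t,z)$ does. Let $w_d$ be the weight of the pile $(t,z+d)$, call a box \emph{solid} if its weight exceeds $1$, and let $(t,z)$ have $m$ solid boxes. By (ii), the piles $(t,z\pm1)$ have no solid box, and for $m\ge1$ they have at most $\max\{4-m,0\}$ boxes. For $m\ge2$ we have $w_0\le5+m$ by~(i). Pairing levels according to~(ii) gives $w_0+w_1\le5$ for $m=0$ and $w_0+w_1\le7$ for $m=1$. So always $w_{-1}+w_0+w_1\le11$. The piles $(t,z\pm2)$ have at most one solid box each. If one of them weighs more than $5$, it has a solid box and at least four boxes; it then weighs at most $7$ and the other one at most $3$. Thus the row weighs at most $21$, and the total is at most $21+4\cdot26=125$, a contradiction.

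\smallskip
Consequently every pile is \emph{weak} (weight at most $4$), \emph{heavy} (one box, weight above $4$), or \emph{special} (three boxes, weight above $4$). Call it \emph{rich} if its weight exceeds $5$. Rich piles consist of three solid boxes and weigh at most $6$, and there is no other special pile in their row. The pile $(0,0)$ is rich and the other piles of row $0$ are heavy. Let $r\le4$ be the number of further rich piles. Then no pile is empty and at most $r$ piles are weak. If $(0,0)$ is the only special pile, all others are heavy and we are done. So assume that $a=(1,0)$ is special, and that it is rich if $r>0$.

\step{All special piles lie in column $0$.} If $b$, $c$ are special and $b+c$ or $b-c$ is heavy, then the heavy box forms a trio with boxes of $b$ and $c$, which weigh at most $1$ together by (K1). This is impossible if $b$ or $c$ is rich. It is also impossible if $r=0$ and $b\ne c$, as the two piles would weigh at most $9$. Now let $b$ be special in a column $z\ne0$. Walking from $b$ in steps $a$ or $-a$, we meet a weak pile before reaching row $0$. So column $z$ has two weak piles. As $-b$ and $a-b$ are not heavy, the same holds for column $-z$. Hence $r=4$ and $b$ is rich. But then $2b$ is not heavy, and column $2z$ contains a fifth weak pile.

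\step{Every column $z\ne0$ is straight,} meaning that it has five boxes whose levels depend affinely on $t$. Let $b\neq(0,0)$ be $a$ or a rich pile. If two piles of the column differ by $b$ and are not both weak, then the levels of their boxes can only differ by one of the two values that are not levels of $b$. Five elements of a two-element subset of $\FF_5$ have sum zero only if they are equal. So the column is straight provided that no two of its weak piles differ by $b$. This finishes the argument unless two rich piles are opposite, say $\pm a$.

In that case one of the columns $\pm1$ has at most $r/2$ weak piles and is straight by the same criterion. We may assume that its level is constantly $2$. By~(ii) all rich piles then have the levels $1,2,3$, so the permitted differences are $0$ and $-1$. Let $g$ be the level of the pile $(0,z)$. Using both $a$ and $-a$, we see that the piles $(\pm1,z)$, and then all heavy piles of column $z$, have only the level $g$. A box of another level in a pile $c$ would make all $r+1$ piles $c+b$ with $b$ rich, or all $r+1$ piles $c-b$, weak. This is impossible.

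\smallskip
The four columns have the same slope. Otherwise two of their boxes in a common row would differ by a heavy box of row $0$ and weigh at most $1$ together, which loses too much. So we may assume that their levels are constant. The columns $\pm1$ have level $2$ and weigh more than $20$ each. By (K0), column $0$ therefore consists of three sets $A_1,A_2,A_3$ of levels $1,2,3$. They form a trio of total weight above $25$. Each of them spans, having a solid box in row $0$ and a box in row $1$.

We apply Theorem~\ref{t:Ke}. Its first outcome yields a seed $K'\le U'$ with $|K'|=5|K|$, contrary to the choice of $K$. In the second outcome there are seven slices, and in a suitable coordinate $A_1$, $A_2$, $A_3$ have the slices $0,1,\dots$, then $\alpha,\alpha+1,\dots$, and $\alpha,\alpha-1,\dots$. The three initial slices form a trio. There is another trio involving a non-initial slice: for $\alpha\ne3$ use $A_1+A_1$ and $A_2$ with one of $0+0=0$, $0+1=1$, $1+1=2$, and for $\alpha=3$ use $A_3+A_3$ and $A_1$ with $3+3=1$. By (K0) we obtain two disjoint pairs of slices of weight at most $5$ each. So the seven slices weigh at most $25$, a contradiction.
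\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tri}]
Take a seed with $|K|$ maximal. By Lemma~\ref{l:ext} no term on the right side of~\eqref{e:avg} is positive. Since $\ex(V)>0$, every extension of $U$ is then dense. So Lemma~\ref{l:ext} applies to all of them, and $|A+K|\le\frac15|V|+|K|$.
\end{proof}

\section{Reducible sets}\label{s:red}

\begin{proof}[Proof of Proposition~\ref{p:red}]
Let $A$ be dense, aperiodic, maximal, and reducible. The set $Y=A\cap\ell^{-1}(1)$ is nonempty, as maximal normal sets are periodic. Let $C<V$ be its linear span and $G=C\cap\ker\ell$, so that $Y$ spans a coset of $G$. For nonzero $q\in V/C$ put $B_q=A\cap q\cap\ell^{-1}(2)$ and $d_q=|G|-|B_q|-|B_{-q}|\ge0$. Then
\[
\ex(V)=\ex(C)-\sum_{q\ne0}d_q\,,
\]
and $d_q=d_{-q}$ gives $2d_q<\ex(C)$. Call $q$ \emph{mixed} if $B_q,B_{-q}\ne\vn$. In this case $B_q,B_{-q},Y$ form a trio, and for the subspace $L<G$ from Kneser's theorem
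\begin{equation}\label{e:mixed}
\tfrac12|Y|\le|Y+L|-|L|\le d_q<\tfrac12\ex(C)\,.
\end{equation}
Extend $A\cap C$ to a maximal sum-free set $A'\subseteq C$ and put $K=\Sym(A')$, $L_0=K\cap G$. We claim that $A+L_0$ is sum-free. The values of $\ell$ on a zero-sum triple would be $\pm(1,1,3)$ or $\pm(1,2,2)$. So it suffices to show that $L=L_0$ for every mixed $q$.

If $A'$ is normal with $K=G$, then $\ex(C)=2|Y|-|G|\le|Y|$, and no $q$ is mixed.

If $A'$ is not normal, then $\dim C/K\ge3$ and, by induction, $A'$ has excess at most $3|K|$. As $Y$ meets at least three cosets of $K$, at least $3|K|-|Y|$ points of $A'$ are missing from $A$. So again $\ex(C)\le|Y|$ and no $q$ is mixed. Moreover $K=L_0$, since otherwise $|A\cap C|\le\frac45|A'|<\frac15|C|$.

If $A'$ is normal with $K\ne G$, then $L_0$ is a hyperplane of $G$, and $A\cap C$ meets at most two of its cosets on each nonzero level of $\ell$. Hence $\ex(C)\le2|Y|-|L_0|\le3|L_0|$. For mixed $q$, \eqref{e:mixed} gives $|Y+L|-|Y|<|L|-\frac12|L_0|$. So $L$ is a hyperplane of $G$ and $Y$ fills more than half of one of its cosets. This forces $L=L_0$.

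The claim follows, and maximality and aperiodicity give $L_0=0$. Thus $\ex(C)\le1$ in the first case, while $\ex(C)\le3$ and $G\ne0$ in the other two. The odd number $\ex(V)$ is therefore $1$ or $3$. If it is $3$, all $d_q$ vanish, no $q$ is mixed, and some $B_q$ is a full coset of $G$.
\end{proof}

The next lemma supplies our criterion for reducibility.

\begin{lemma}\label{l:BBY}
Let $B,B,Y$ be a trio in $\FF_5^m$. If $Y$ spans and $|B|>2\cdot5^{m-1}$, then $|B|+|Y|\le\frac12\cdot5^m$.
\end{lemma}
\begin{proof}
There is no such trio for $m=1$. Consider a counterexample with $m$ minimal and give $\FF_5^m$ weight $125$. Then $D=62.5-b$ satisfies $0\le D<12.5$ and $y>D$. Let $Y_0$ be largest among all slices of $Y$. We may assume $Y_1\ne\vn$. By (K0) we have $b_i+b_j\le25$ whenever $i+j\in\{0,-1\}$. These pairs form a path with a loop at either end, so any four slices of $B$ weigh at most $50$. Hence $b_i\ge12.5-D>0$ for all $i$.

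As $Y_0$ spans, the minimality of $m$ gives $b_0\le\max\{10,12.5-y_0\}$. With $\kappa=25-\max\{b_1+b_4,b_2+b_3\}$ this yields
\[
D\ge2\kappa+\min\{2.5,y_0\}\,.
\]
If $y_0>5$, Kneser's theorem gives $\kappa\ge5$, which is impossible. So $y_0\le5$. By~\eqref{e:F2} and~\eqref{e:F3}, some Fourier coefficient satisfies
\begin{equation}\label{e:psi}
1.62y_0\ge|\wh Y|\ge y\,\frac{62.5-D}{62.5+D}>\psi(D)\,,\qquad\text{where}\quad\psi(D)=D\,\frac{62.5-D}{62.5+D}\,.
\end{equation}
The function $\psi$ increases on $[0,12.5]$. If $D\ge11.5$, then $|\wh Y|>7.9$ and $11.5<y<12.2$. But all slices weigh at most $5$, so convexity gives $|\wh Y|\le|5+5\zeta+(y-10)\zeta^2|<7.8$. Thus $D<11.5$, and $b_i>1$ for all $i$.

We claim $\kappa\ge\max\{\frac23y_0,y_0-0.2\}$. Apply Kneser's theorem to $B_i,B_{-i},Y_0$. In view of (K3), the claim can only fail if $L$ has weight $1$ and the images $B',B'',Y'\subseteq\FF_5^2$ have $26$ elements in total, with $|Y'|\le5$. Then $|B'|+|B''|>20$, so by Theorem~\ref{t:Ke} one of these sets, say $B'$, lies on a line. We have $|B'|\ge2$, and $Y'$ meets at least two parallel lines of this direction. The Cauchy--Davenport theorem on these lines gives $|B'+Y'|\ge|B'|+|Y'|$, a contradiction.

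Thus $D\ge\frac73y_0$ if $y_0\le2.5$, and $D\ge2y_0+2.1\ge2.42y_0$ otherwise. In both cases $\psi(D)>1.63y_0$, contrary to~\eqref{e:psi}.
\end{proof}

\begin{cor}\label{c:red}
A dense symmetric sum-free set $A$ that has density above $\frac25$ in an affine hyperplane $\ell^{-1}(2)$ is reducible.
\end{cor}
\begin{proof}
The set $B=A\cap\ell^{-1}(2)$ has three points on some line of each direction in $\ker\ell$. So $B-B=\ker\ell$, and $A$ avoids this hyperplane. By Lemma~\ref{l:BBY}, $A\cap\ell^{-1}(1)$ does not span.
\end{proof}

\section{Choosing a hyperplane}\label{s:hyp}

In this section and the next, $n\ge4$, the statement $\Phi(m)$ holds for $m<n$, and $A$ is dense and symmetric. Weights are measured in units of $5^{n-4}$. The \emph{mass} of a subspace is half the weight of its intersection with $A$. So $V$ has mass $\Sigma>62.5$. Let $M$ be the largest mass of a hyperplane. Lines through the origin that meet $A$ are dense, so~\eqref{e:avg} gives $M>12.5$. Suppose $A$ has weight $u$ in an affine subspace of codimension $3$ avoiding the origin. Summing over the six hyperplanes containing it, we find
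\begin{equation}\label{e:unif}
6M>62.5+5u\,.
\end{equation}

\begin{lemma}\label{l:normal}
If a hyperplane $H$ has mass $M$ or mass above $14$, then $A\cap H$ is normal.
\end{lemma}
\begin{proof}
Otherwise let $A'\subseteq H$ be a maximal sum-free superset of $A\cap H$ and $K=\Sym(A')$. The space $H/K$ has dimension at least $3$, and $A'/K$ has excess $e\in\{1,3\}$ in it. So the mass of $H$ is at most $14$ and hence equal to $M$.

For $e=3$, the set $A'/K$ is symmetric and has ten points in some plane. For $e=1$ we have $A'=(A\cap H)+K$, so $A'/K$ is symmetric again. It has a dense three-dimensional subspace and, by Fact~\ref{f:13}, eight points in some plane. In both cases some hyperplane of $H/K$ has excess above $e$, and thus at least $e+2$ by parity. With respect to $A$, its preimage $U$ satisfies $\ex(U)\ge\ex(H)+2|K|\ge\frac53\ex(H)$. By~\eqref{e:avg}, the six hyperplanes containing $U$ have total excess $5\ex(U)+\ex(V)>6\ex(H)$. This contradicts the maximality of $H$.
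\end{proof}

If $H$ is dense and $A\cap H$ is normal, we write $A\cap H=P\cup(-P)$ with $P\subseteq v+K$, where $K$ is a hyperplane of $H$. The mass of $H$ is then the weight $p$ of $P$. Call $H$ \emph{thin} if $P$ is covered by three parallel hyperplanes of $v+K$.

\begin{lemma}\label{l:good}
There is a hyperplane $H$ such that $A\cap H$ is normal, $H$ is not thin, and either $p=M$ or $14<p\le M\le15$.
\end{lemma}
\begin{proof}
Assume not. A hyperplane of mass $M$ is then thin, so $M\le15$, and all hyperplanes of mass above $14$ are thin. Some subspace $L$ of codimension $3$ avoids $A$ and has a coset in which $A$ has weight $u\ge M/3$. By~\eqref{e:unif}, $u>4.8$.

Consider the projective plane of $V/L$. Give each point a \emph{value}, namely one fifth of the mass of the corresponding subspace. Points have value at most $1$ by (K0), lines have value at most $3$, and the total exceeds $12.5$. Let $o$ be the point of a coset of $L$ in which $A$ is densest. Its value is this density, say $1-\tau$, where $\tau<0.04$.

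Call a line through $o$ \emph{full} if its value exceeds $2.8$. The corresponding hyperplane is thin, so there $A$ is covered by six cosets of some subspace $L'$ of codimension $3$. If $L'\ne L$, these cover at most $\frac35$ of each coset of $L$. Hence $L'=L$, and a full line has exactly three points of positive value, each at most $1-\tau$.

The values of the six lines through $o$ fall short of $3$ by less than $0.5+5\tau$ in total. Full lines fall short by at least $3\tau$ and the others by at least $0.2$. So there are $k\ge4$ full lines. Let $F$ consist of their $2k$ points of positive value other than $o$, and let $2k-\eps$ be the value of $F$. Then
\[
\eps+k\tau+0.2(6-k)<0.5+5\tau\qquad\text{and}\qquad\eps\ge2k\tau\,.
\]
Thus $\eps<\frac12$, and $\eps<\frac18$ if $k=4$. No four points of $F\cup\{o\}$ are collinear, so $k\ne6$ by Fact~\ref{f:13}. The points outside $F\cup\{o\}$ have total value above $11.5-2k+\eps+\tau$.

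\step{First Case: $k=5$.} The $40$ pairs in $F$ not collinear with $o$ determine lines through the five other points of the remaining line. Each of these points accounts for at most $9$ pairs, and for at most $6$ unless it is on two lines with three points of $F$. So four of the five points are on two such lines and have value at most $\eps/2$. This leaves a total of at most $1+2\eps<1.5+\eps$, a contradiction.

\step{Second Case: $k=4$.} Apart from $o$, each of the two remaining lines has five points, of total value above $1.7$. Use them to index the rows and columns of a matrix whose entries count the points of $F$ on the connecting lines. The two points belonging to an entry $h$ have total value at most $3-h+\eps$. Each row and column has sum $8$, and the entries satisfy $\sum\binom h2=24$. Writing $n_h$ for the number of entries $h$, we get $3n_3=8+n_1$.

Suppose the entries $3$ occupy $r$ rows and $c\ge r$ columns. Then $r\ge2$, and $c\le3$ because $1+4\eps<1.7$. We claim that the complementary submatrix has $7-r-c$ entries $2$ in distinct rows and columns. For $r=c=2$ its nine entries add up to at least $8+3n_3\ge17$, which suffices. For $c=3$, each of the two other columns has at least three entries $2$. If the claim fails, both are permutations of $(2,2,2,1,1)$ with a $2$ in each of the $r$ occupied rows. Then $n_1\ge4$ and $n_3\ge4$, although these rows have room for only one entry $3$ each.

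Two of the entries $3$ lie in distinct rows and columns, so $r+c-2$ of them cover the occupied rows and columns. With the entries $2$ just found, we have five entries covering all but $r+c-4$ of the ten points. The total value of the ten points is therefore at most $3+5\eps<3.5+\eps$, a contradiction.
\end{proof}

\section{Symmetric sets}\label{s:sym}

\subsection{Cells}
We assume that $A$ is a counterexample to Proposition~\ref{p:sym} and fix $H$ as in Lemma~\ref{l:good}. Put $N=(v+K)\setminus P$, let $\nu=25-p$ be its weight, and set $T=62.5-p$. Choose $v'\notin H$. The \emph{cells}
\[
X_i=A\cap(v'+iv+K)\,,\qquad Y_i=A\cap\bigl(2(v'+iv)+K\bigr)\qquad(i\in\FF_5)
\]
form two \emph{rows} of total weight $\Sigma-p>T$, and $x_i+y_i\le M$. We may shift or negate the indices, and replacing $v'$ by $2v'$ exchanges the rows. Whenever their members are nonempty, the following are trios:
\[
(P,X_i,X_{i+1})\,,\quad(P,Y_i,Y_{i+2})\,,\quad(X_{i-d},X_{i+d},Y_i)\,,\quad(Y_{i-d},Y_{i+d},X_i)\,.
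\]
Here $d=0$ is allowed. Up to sign, $P$, $X_{c\pm1}$, $Y_{c\pm2}$ make up the intersection of $A$ with an affine hyperplane. As $A$ is not reducible, Corollary~\ref{c:red} gives
\begin{equation}\label{e:Z}
Z_c:=x_c+y_c+x_{c-2}+x_{c+2}+y_{c-1}+y_{c+1}>12.5\qquad\text{for all }c\in\FF_5\,.
\end{equation}
Directly from the definition of reducibility,
\begin{equation}\label{e:Z2}
\text{if $x_c=y_c=0$, then $Z_c$ has at least two positive terms.}
\end{equation}

We call $X_i,X_{i+1}$ \emph{adjacent}, and likewise $Y_i,Y_{i+2}$, so each row is a five-cycle. An \emph{edge} is a pair of adjacent nonempty cells, and a nonempty cell in no edge is \emph{isolated}. An edge is fine or coarse according to its trio with $P$. Fine edges weigh at most $26-\lceil p\rceil$. As $H$ is not thin, a coarse edge comes with a hyperplane $L<K$ such that $P$ lies in four of its cosets and each of the two cells in one. So edges weigh at most
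\[
\tau=13,\ 12,\ 11,\ 10,\ 5\qquad\text{for}\qquad p\le13,\ 14,\ 15,\ 20,\ 25\,,
\]
respectively, where we always take the smallest applicable value.

Write $\nu_k$ for the weights of the slices of $N$ in some direction. At most one of them is \emph{full}, that is, equal to $5$. If $p\le14$, then $p=M$. By~\eqref{e:unif}, all slices of $P$ and of the cells then weigh less than $5-\beta$, where $\beta=17.5-1.2p\ge0.7$. Therefore
\begin{equation}\label{e:four}
\text{$\nu<11$, or any four parallel slices of $N$ weigh less than $10.3$.}
\end{equation}

\subsection{Edges}
After reflecting and translating, we regard an edge as two sets $X,Y\subseteq K$ with $X+Y\subseteq N$.

\begin{lemma}\label{l:small}
If $p\le15$ and an edge satisfies $1<y\le3$, then $x+\frac32y\le\frac14T$. If $p\le14$, then also $x+y\le\nu-\frac12$.
\end{lemma}
\begin{proof}
Put $g=\nu-x$. As $\nu\le\frac14T$, we may assume $g<\frac32y$. Let $Y_0$ be largest among all slices of $Y$. We claim that for $X_k\ne\vn$
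\begin{equation}\label{e:gain}
\nu_k\ge\min\{5,x_k+0.3y\}\,.
\end{equation}
If $Y=Y_0$, this follows from (K1). Otherwise $Y_0$ spans, and by (K3) the gain is at least the smaller of $1$ and $\max\{\frac23y_0,y_0-0.2\}$. We have $\theta(x,p)^2=(1-g/\nu)/(1+g/p)$. Hence~\eqref{e:F2} and~\eqref{e:F3} give $y_0\ge0.47y$ for $y\le2$, and $y_0\ge0.4y$ for $y\le3$. This proves~\eqref{e:gain}.

If $p\le14$, then $\nu_k-x_k\ge\min\{0.3y,\beta\}$ for all $k$. So $g\ge5\beta$, which implies both assertions.

Now let $p>14$, so that $\frac14T\ge\max\{\nu+1,11.5\}$. It suffices to show $g\ge\frac32y-1$ or $x+y\le10$. Suppose $Y=Y_0$. If $X$ has three nonempty slices, (K1) gives $g\ge2(\lceil y\rceil-1)\ge\frac32y-1$. If it has at most two, (K0) gives $x+y\le10$, since at most one $\nu_k$ is full.

So we may assume $Y_1\ne\vn$. If four indices $k$ have $X_k\ne\vn$ and $\nu_k<5$, then $g\ge1.2y\ge\frac32y-1$. Otherwise some slice of $X$ is empty, say $X_4$. Using $\nu_k\ge x_k$ for $k<i$ and $\nu_{k+1}\ge x_k$ for $i\le k\le3$, we get $g\ge\nu_i$ for all $i\le3$. None of these slices of $N$ is full, so $X$ has at most three nonempty slices and $g\ge\frac13x+0.3y$. This yields $x+\frac32y\le\frac34\nu+3.825\le\frac14T$.
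\end{proof}

\begin{fact}\label{f:off}
If an edge satisfies $x_0>2$ and $\nu_0=5$ in some direction, then $y-y_0\le5-x_0$.
\end{fact}
\begin{proof}
Each nonempty $Y_j$ with $j\ne0$ has $y_j\le5-x_0$ and $\nu_j\ge y_j+\lceil x_0\rceil-1$. If there is more than one, \eqref{e:four} shows that there are exactly two, that $x_0\le3$, and that $y-y_0<2$.
\end{proof}

Call an edge \emph{aligned} if, for some direction and indexing, $x_0,y_0>2$, $\nu_0=5$, and
\[
(x-x_0)+(y-y_0)\le\min\{3,\nu-8\}\,.
\]
By Fact~\ref{f:off}, aligned edges weigh at most $10$.

\begin{lemma}\label{l:large}
Every edge with $x,y>3$ satisfies $x+y\le10$. If in addition $p\le16$ and $x+y+\frac12\min\{x,y\}>\frac14T$, then it is aligned.
\end{lemma}
\begin{proof}
We may assume $p\le16$. It suffices to prove that the edge is aligned if $x+y>10$, and also if it is \emph{flat}, by which we mean $x+y\le10$ and $x+y+\frac12\min\{x,y\}>\frac14T$. A flat edge satisfies
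\[
x+y>\tfrac15T=7.5+\tfrac15\nu\qquad\text{and}\qquad x,y>\tfrac12T-20=\tfrac12\nu-1.25\,.
\]
In both situations $x+y>7.5+\frac15\nu$ and $x+y+\min\{x,y\}>13$.

\step{First Case: In some direction a slice of $X$ or $Y$ weighs more than $2$.} Let $X_0$ be the largest of the ten slices in this direction. Put $a=\lceil x_0\rceil$ and $w=x-x_0$, and let $Y$ have $t$ nonempty slices. For each of them, $\nu_j\ge\min\{5,y_j+a-1\}$. Call the remaining slices of $N$ \emph{outer}.

If $t\ge3$ and $a\ge4$, then four slices of $N$ weigh at least $11$. If $t\ge4$ and $a=3$, then $\nu>11$ and four slices weigh at least $8+\frac45y>10.4$. Both contradict~\eqref{e:four}.

Let $t=a=3$. The two outer slices receive translates of two different triples among $X_1,\dots,X_4$. So they weigh at least $w/2$ together, and $\nu\ge y+6+w/2>11$. Some $y_j$ exceeds $1$, so two of $X_1,\dots,X_4$, if nonempty, gain $1$ in an outer slice. The larger outer slice therefore weighs at least $\min\{\frac14(w+2),\frac12w\}$. Since $x+y>9.7$, four slices weigh more than $10.4$, a contradiction.

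If $t=1$, say $Y=Y_0$, then $\nu_0=5$, and each other nonempty $X_k$ gives $\nu_k\ge x_k+3$. By~\eqref{e:four} the edge is aligned.

It remains to treat $t=2$, say $y_0\ge y_1>0$. For $k=2,3,4$ we have $\nu_k\ge x_{k-1}$. If $x_k>0$ we also have $\nu_k\ge x_k+1$, because $x_k>4$ would make both $\nu_0$ and $\nu_k$ full. It follows that
\begin{equation}\label{e:outer}
\text{the two largest outer slices weigh at least }\min\{w,\tfrac12(w+3)\}\,.
\end{equation}
Indeed, we obtain $w$ if at most one of $x_2,x_3,x_4$ is positive. Otherwise, for $x_2>0$ use $\nu_2\ge\frac12(x_1+x_2+1)$ and $\max\{\nu_3,\nu_4\}\ge\frac12(x_3+x_4)+1$. For $x_2=0$ use $\nu_2+\nu_3+\nu_4\ge w+2$ and $\nu_3+\nu_4\ge2$.

Suppose $a=3$. Four slices weigh at least $\min\{x+y+1,10.5\}$, so $\nu<11$. The three outer slices weigh at least $w$. For $x_2,x_3,x_4>0$ this follows from $x_1\le3$; if one of them, $x_i$, vanishes, use $\nu_k\ge x_{k-1}$ for $k\le i$ and $\nu_k\ge x_k$ for $k>i$. Thus $\nu\ge x+y+1$. So the edge is flat, $\nu>10.6$, and $x,y>4$, whence $y_1,w>1$. Now every nonempty $X_k$ gains $1$ from either slice of $Y$. If one of $x_2,x_3,x_4$ vanishes, this gives $\nu\ge x+y+2>11$. Otherwise all $\nu_k$ exceed $1$, and $\nu>10.5+1$. Both are contradictions.

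So $a\ge4$. If $a=4$ and $y_0\le2$, then $\nu_0+\nu_1\ge y+6$, and~\eqref{e:outer} contradicts~\eqref{e:four}. Otherwise $\nu_0=5$ and $y_1+a-1\le\nu_1<5$, so $y_0>2$. Now~\eqref{e:four} and~\eqref{e:outer} give $y_1+w\le\min\{3,\nu-8\}$, as required.

\step{Second Case: All slices of $X$ and $Y$, in all directions, weigh at most $2$.} By (K1),
\begin{equation}\label{e:light}
\nu_k<2\quad\text{implies}\quad x_i+y_{k-i}\le2\ \text{ for all }i\,.
\end{equation}
If $x+y>10$, then $\theta(x,y)\ge\theta(7,3)>0.2$. By~\eqref{e:F2} and~\eqref{e:F3}, some slice of $P$ weighs more than $3$, contrary to~\eqref{e:light}. So the edge is flat, and $\delta=10-x-y<\frac15(p-12.5)\le0.7$.

No slice has $\nu_k<1$. Otherwise (K1) and~\eqref{e:light} show that exactly one of $X_i$, $Y_{k-i}$ is nonempty for each $i$, and that these five slices fall short of $2$ by $\delta$ in total. One cell has two of them and the other has three. Then $\min\{x,y\}\le4$, so $\nu<10.5$. But four slices of $N$ weigh at least $3-\delta/2$ each, giving $\nu\ge10.6$.

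Consider a direction with two slices $\nu_k<2$. The inequalities~\eqref{e:light} link the ten slices of $X$ and $Y$ in a cycle, and each of its two perfect matchings has total slack $\delta$. So the $x_i$ differ by at most $\delta$, as do the $y_i$, and $|\wh X|,|\wh Y|\le1.62\delta$.

In every other direction $|\wh P|\le\sum_k|\nu_k-2|\le\lambda p$, where $\lambda=0.215$ for $p>14$ and $\lambda=0.237$ for $p\le14$. Here we use $\nu_k\ge1$, and for $p\le14$ also $\nu_k>\beta$. Since $|\wh P|-\lambda p\le|\wh P|^2/(4\lambda p)$, \eqref{e:F1} and the Cauchy--Schwarz inequality give
\[
xyp\Bigl(1-\frac\lambda{\theta(x,y)}\Bigr)\le\frac{(1.62\delta)^2\nu}{4\lambda}\,.
\]
For $x\ge y$, flatness confines $(x,y)$ to a triangle, on which the log-concave functions $xy$ and $\theta$ are minimised at vertices. For $p\le14$ this yields $xy>23.5$ and $\theta>0.24$, while $\delta<0.3$. The left side then exceeds $3.6$ and the right side is below $3.2$. For $14<p\le16$ it yields $xy>21.6$ and $\theta>0.228$. The left side then exceeds $17$ and the right side is below $16.5$. So this case cannot occur.
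\end{proof}

\subsection{Rows}
Suppose $N$ has a full slice. Take a linear form $f$ vanishing on that slice but not on $K$. The \emph{height} of a point is the value of $f$ for points of the $X_i$, and of $f/2$ for points of the $Y_i$. Slices of adjacent cells differ by the full slice, up to sign, exactly when they have the same height. Slices of $X_{i-d},X_{i+d},Y_i$, or of $Y_{i-d},Y_{i+d},X_i$, form a trio when they are nonempty and the third height is the mean of the other two. The points of one row at one height lie in a hyperplane, so they weigh at most $M$.

\begin{lemma}\label{l:row}
If a row without isolated cells weighs more than $\frac12T$, then $p\le14$ and its lightest cell has weight $s\le1$.
\end{lemma}
\begin{proof}
Any two adjacent cells weigh at most $\tau$, so the row weighs at most $\min\{\frac52\tau,s+2\tau\}$. Hence $p\le20$, and $s\le1$ implies $p\le14$. Assume $s>1$. The other four cells form two edges, and one of them, say $X_0,X_1$, has $x_0+x_1+\frac12s>\frac14T$. Thus $x_0+x_1>\frac15T$. By Lemmata~\ref{l:small} and~\ref{l:large}, or because $\tau=10$, we have $x_0+x_1\le10$, whence $s>\frac12T-20$. For $p\le16$ the edge is aligned. For $p>16$ it is coarse, as $\frac15T>26-\lceil p\rceil$.

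In both cases $X_0$ and $X_1$ have their main slices at the same height. Let $s_j$ be the weight of $X_j$ at this height and $w_j=x_j-s_j$. As $\sum s_j\le M$, it suffices to show $\sum w_j\le\frac12T-M$.

If $p>16$, then $w_0=w_1=0$ and $s_0,s_1>3$. By (K1), $w_2,w_4\le\max\{\nu-8,0\}<1$. So $s_2>0$, and $w_3\le\nu-5$. The sum of these bounds is at most $\frac32\nu-6.25=\frac12T-M$.

If $p\le16$, then $\omega=w_0+w_1\le\min\{3,\nu-8\}$. Fact~\ref{f:off} gives $w_2+w_4\le10-s_0-s_1<10-\frac15T+\omega$. Hence $s_2+s_4>1.2\nu-5-\omega\ge4.8$, and Fact~\ref{f:off} gives $w_3<2.6$. It remains to check $2\omega+M\le13.65+0.7\nu$. This follows from $M\le16$ if $\nu\le10$, and from $M\le15$ otherwise.
\end{proof}

\subsection{Proof of Proposition~\ref{p:sym}}
We may assume that the row $(X_i)$ has weight $\rho>\frac12T$. In each of three cases we contradict $\Sigma>62.5$, \eqref{e:Z}, or~\eqref{e:Z2}, or we cover $P$ and the cells by $13$ cosets of a hyperplane $L<K$. We often use that an edge of weight above $10$ has a cell of weight at most $3$.

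\step{First Case: No $X_i$ is isolated.} By Lemma~\ref{l:row}, $p=M\le14$ and some cell weighs at most $1$. The other four form two adjacent pairs, each of weight above $\frac12T-1-\tau\ge10.75$. Their lighter cells have weights $\mu\le\mu'\le3$. Their heavier cells weigh more than $7.75$, so they are not adjacent, and we may call them $X_{\pm1}$.

Lemma~\ref{l:small} and $\rho>\frac12T$ give $\mu\le1$. If $p>13$, then also $\mu'\le1$, since otherwise $\rho\le1+12+\nu-\frac12\le\frac12T$. If $p\le13$, then~\eqref{e:F3} gives $|\wh P|\le5(5-\beta)-p<0.193p$, while $\theta(7.75,2)>0.197$; so $\mu'\le2$. Thus $z=\rho-x_1-x_{-1}$ is at most $3$ for $p>13$ and at most $4$ for $p\le13$. In particular $x_1+x_{-1}>20$, so $y_0\le5$.

If $y_0>3$, then $y_0+y_{\pm2}\le10$, and $\Sigma\le3p+z+20-y_0<62$. So $y_0\le3$, and $Z_0>12.5$ gives
\[
9.5-z<y_1+y_{-1}<2p-\tfrac12T+z\,.
\]
This is impossible for $p\le13$. For $p>13$ we have $x_{\pm1}>10.25$, so $y_{\pm1}<3.75$, and we may assume $y_1>3$ and $y_{-1}>2.75$. Then $y_1+y_{-2}\le10$ and $y_{-1}+y_2\le\nu-\frac12$. As $\rho\le25$, we obtain $\Sigma\le p+25+3+10+\nu-\frac12=62.5$.

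\step{Second Case: The nonempty $X_i$ are $X_0$, $X_2$, $X_{-2}$.} Now $x_0>\frac12T-\tau>11$. So $y_0\le2$, and $y_0>0$ implies $x_0\le12.5$. We have
\[
Z_1=x_{-2}+y_0+y_1+y_2\qquad\text{and}\qquad Z_{-1}=x_2+y_0+y_{-1}+y_{-2}\,.
\]

Suppose $Y_1$ is isolated. Then $Z_{-1}>12.5$ gives $x_2>10.5$. So $M\le15$ and $x_{-2}<2.5$, whence $\Sigma<4M+2.5\le62.5$.

Suppose $Y_2$ is isolated. Then $x_2+y_{-2}>12.5$, and $y_{-2}>0$ by~\eqref{e:Z2}. So $x_0+y_2+y_{-2}\le30$ and $p+x_2+x_{-2}+y_1>32.5$. If the edge $X_2,X_{-2}$ is fine, then $y_1>6.5$, so $y_{-2}<3.5$ and $x_2>9$. This violates (K2) for $X_0,X_2,Y_1$. If it is coarse, then $y_1>0$ and $y_{-2}>7.5$. The edge $Y_1,Y_{-2}$ is then fine, and $p+y_1<18.5$, which is too small.

By symmetry, none of $Y_{\pm1},Y_{\pm2}$ is isolated. Each of the pairs
\[
(X_2,X_{-2})\,,\qquad(Y_2,Y_{-1})\,,\qquad(Y_1,Y_{-2})
\]
is therefore a coarse edge or weighs at most $26-\lceil p\rceil$. Their total weight $h$ satisfies $\Sigma=p+x_0+y_0+h$ and $h+2y_0=Z_1+Z_{-1}>25$.

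If $p\le15$, each pair weighs more than $T-M-2\tau\ge10.5$. So it consists of a cell of weight at most $3$ and one of weight above $7.5$. Say $x_2>7.5$. From $x_2+y_2\le15$ and $y_{-1}+y_1\le15$ we infer that the light cells are $X_{-2},Y_2,Y_1$, and $Z_1\le11$.

So $p=M>15$. From $h>21$ and $\Sigma\le2p+h$ we get $16<p\le20$, and at least two of the pairs are coarse edges. As $p>16$, the set $N$ has only one full slice among all directions. So these edges share the same $L$, and each of them has a single height. We may assume that $Y_1,Y_{-2}$ is coarse, of height $c$. The other slices of $N$ weigh at most $20-p$. Hence, if a cell of a coarse edge weighs more than $20-p$, both adjacent cells lie at its height.

Suppose exactly two pairs are coarse. Then $x_0+y_0>16.5$, so $y_0=0$. The estimate $\Sigma>62.5$ also shows that $x_0+y_1>21.5$ and that any two cells from coarse pairs weigh more than $5$. From $Z_{-1}>12.5$ we get $x_2,y_{-1}>0$. As $y_1>20-p$, the cell $Y_{-1}$ has height $c$. By (K0) for $Y_1,Y_{-2},X_2$, the cell $X_2$ has a nonempty slice at some height $c'\ne c$. The slices of $X_0$ at the heights $c$ and $2c-c'$ weigh at most $5-y_1$ each. One of them is empty, because $Y_{-1}$ or $X_2$ belongs to a coarse pair. So $x_0+y_1\le20$, a contradiction.

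Thus all three pairs are coarse. If $Y_1$ and $Y_{-1}$ had different heights, then $\Sigma\le2p+20+2(20-p)=60$. So all of $Y_{\pm1},Y_{\pm2}$ have height $c$. If $y_0>0$, then $x_0+y_0\le14.5$ and $y_2>23-p$. The whole row $(Y_i)$ then has height $c$, and $\Sigma\le2p+10+12.5\le62.5$. So $y_0=0$ and $h>25$, and any two of the six cells weigh more than $5$. As before, $X_2$ has a height $c'\ne c$, and $X_0$ avoids the heights $c$ and $2c-c'$. We have found a cover by $4+6+3$ cosets.

\step{Third Case: Only $X_1$ and $X_{-1}$ can be nonempty.} Now $\rho=x_1+x_{-1}$,
\[
Z_0=y_0+y_1+y_{-1}\,,\qquad\text{and}\qquad Z_2=x_{-1}+y_1+y_2+y_{-2}\,.
\]
If $x_{-1}=0$, then $M>\frac12T$, so $p>20$, $\tau=5$, and $y_1=0$. By~\eqref{e:Z} one of $Y_0,Y_{-1}$ is isolated. So $y_2=0$, contrary to~\eqref{e:Z2} for $c=2$. Thus $x_{-1}>0$, and likewise $x_1>0$. If $y_0=0$, then $Y_1,Y_{-1}$ is an edge by~\eqref{e:Z2}, and $Z_0\le\min\{\tau,2M-\rho\}\le12$. So $X_1,X_{-1},Y_0$ is a trio. It gives $\rho\le25$, $\rho+y_0\le30$, and $y_0\le10$, with $y_0\le5$ if $p\le20$. If $M\le15$, then $Z_0\le5+2M-\rho<12.5$. Hence $p=M>15$ and $\tau\le10$.

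Suppose $y_1,y_{-1}>0$. If $p>20$, then $y_0>7.5$, so $Y_0$ is isolated and $\Sigma\le30+30$. Hence $p\le20$, $\rho>21.25$, and $y_1+y_{-1}>7.5$. Say $x_1>10$, so that $y_1\le26-2\lceil x_1\rceil\le4$. If $y_{-1}>5$, then $x_{-1}\le10$, all edges containing $Y_{-1}$ are fine, and
\[
\Sigma=(p+y_{-1}+y_2)+(y_0+y_{-2})+x_{-1}+(x_1+y_1)\le26+10+10+15\,.
\]
Otherwise $y_1>2.5$, so $x_1\le11$ and $x_{-1}>10$. Then $y_0,y_{\pm1}\le4$ by (K2), and $Z_0\le12$.

So we may assume $y_1=0$. Then $y_{-1}>0$ and $x_{-1}\le12.5$. If $y_2>0$, both $Y_0$ and $Y_{-1}$ form edges with $Y_2$. This forces $p\le20$ and $y_{-1}>7.5$, and $\Sigma\le26+10+\rho\le61$. Thus $y_2=0$, and $Z_2>12.5$ gives $y_{-2}>0$. We have
\[
\Sigma=(p+y_0+y_{-2})+\rho+y_{-1}\,.
\]
If the edge $Y_0,Y_{-2}$ is fine, then $y_{-1}>11.5$, so $x_{-1}\le2$ and $Z_2\le12$. Hence it is coarse, with respect to some $L$. Now $x_{-1},y_{-1}>7.5$, and by (K2) both are at most $10$. It follows that $\rho>22.5$, $y_0>2.5$, and $\rho+y_0>27.5$.

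So the trio $X_1,X_{-1},Y_0$ is coarse, with five cosets for $X_{\pm1}$ and one for $Y_0$. Its hyperplane is $L$, because $y_0>1$. The five cosets miss weight $25-\rho<y_{-1}-7.5$. Hence $X_{-1}$ occupies two of them and $x_{-1}+y_{-1}>17.5$. One of the trios $X_{-1},X_{-1},Y_{-1}$ and $Y_{-1},Y_{-1},X_{-1}$ is therefore coarse, with two cosets for each cell. Its hyperplane is $L$ again, because $x_{-1}>4$. We have found a cover by $4+2+5+2$ cosets. This completes the proof of Proposition~\ref{p:sym}, and hence of Theorem~\ref{t:main}. \qed

\section{Concluding remarks}

With Corollary~\ref{c:t}, the number $t(\FF_p^n)$ is known for all primes $p$ and all $n$. For $p=2,3,5$ the ratio $t(\FF_p^n)/p^n$ tends to $\frac14,\frac16,\frac15$. Theorem~\ref{t:main} shows that a sum-free subset of $\FF_5^n$ of density $\frac15+\eps$ is contained in the preimage of a sum-free set in a quotient of order at most $3/\eps$. By the constructions in Section~2, this bound is attained for arbitrarily small $\eps$.

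Two questions remain. First, our methods say nothing about sum-free sets with exactly $5^{n-1}$ elements, and it would be interesting to classify the maximal ones. Second, the inequality $t(\FF_5^n)\le5^{n-1}+3$ has the shape of Freiman's $3k-4$ theorem: a symmetric sum-free set of excess $e$ that avoids $\ker\ell$ has level sets $Y$, $B$ with $|B+Y|\le|B|+2|Y|-e$. A general theorem of that type for $\FF_5^n$ might lead to a proof with fewer cases.

\end{document}
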